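\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hd}{\mathcal{H}_d}
\newcommand{\Sn}{\mathcal{S}}
\newcommand{\Tan}{\mathcal{T}_d}
\newcommand{\Cusp}{\mathcal{C}_d}
\newcommand{\Disc}{\Xi_d}
\newcommand{\EDD}{\mathrm{EDD}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\so}{\mathfrak{so}(n)}
\newcommand{\scp}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title[On real critical points of the distance to the discriminant]{On real critical points of the distance\\ to the discriminant and its caustic component}
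\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract.}
The Bombieri--Weyl distance from a general form to the discriminant has critical points on the smooth locus and on the caustic component, which consists of cuspidal hypersurfaces. Kozhasov, Mourrain and Parusi\'nski counted the complex critical points of the second kind. They conjectured that these can all be real, and asked whether the points of both kinds can all be real at the same time. We prove that they can, in every degree and every number of variables. For forms in at least three variables we determine all values that the total number of real critical points takes on open sets of forms. We also show that the Euclidean Distance Degree of the caustic component, and of the tangential variety of the Veronese variety, is the same for all orthogonally invariant scalar products.
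\end{quote}

\section{Introduction}

A perturbation of the equation of a real projective hypersurface cannot change its topology as long as it is smaller than the distance from the equation to the discriminant. Computing this distance is a non-convex optimization problem, and the number of critical points is a first measure of its difficulty. For a variety $\mathcal X$ in a complexified Euclidean space, the critical points of the squared distance from a given data point on the smooth locus of $\mathcal X$ are called \emph{ED critical points}. For generic data their number is the \emph{Euclidean Distance Degree} $\EDD(\mathcal X)$ \cite{DHOST}. Only real points matter for the minimization, so one wants to know whether this count is attained over $\R$, and which smaller counts occur.

We answer these questions for the discriminant. Let $n\ge2$ and $d\ge3$, and let $\Hd$ be the space of complex forms of degree $d$ in $n$ variables. The discriminant $\Disc\subset\Hd$ is the set of singular forms. Its \emph{caustic component} $\Cusp$ is the set of forms with a degenerate singular point. The latter is projectively dual to the \emph{tangential variety} $\Tan=\{X^{d-1}Y: X,Y\text{ linear forms}\}$ of the Veronese variety. We put
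\begin{equation}\label{eq:numbers}
m_n=\frac{(d-1)^n-1}{d-2},\qquad
\tau_n=\frac{d}{2(d-2)^2}\Big((2d-3)^n-2(d-1)^n+1\Big).
\end{equation}

{\bf Previous works.}
Raffalli \cite{Raf} showed that the squared Bombieri--Weyl distance from a real form $F$ to the forms with a real singular point is the minimum over the unit sphere of
\begin{equation}\label{eq:deltaBW}
\delta_F=F^2+\tfrac1d\norm{g_F}^2,
\end{equation}
where $g_F$ is the spherical gradient of $F$. For generic $F$, each antipodal pair of complex critical points of $\delta_F$ gives an ED critical point on $\Disc$ or on $\Cusp$ \cite{KMP}. The points of the first kind are the eigenvectors of $F$, and $\EDD(\Disc)=m_n$ by \cite{FS,CS}. The main theorem of Kozhasov, Mourrain and Parusi\'nski \cite[Thm.~1.1]{KMP} is the formula $\EDD(\Tan)=\EDD(\Cusp)=\tau_n$ for the Bombieri--Weyl product. Its proof uses Euler characteristics and the local Euler obstruction. The case $n=2$ is due to Lee and Sturmfels \cite{LS}.

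Over the reals, Abo, Seigal and Sturmfels \cite{ASS} conjectured that all eigenvectors of a generic form can be real. Kozhasov \cite{Koz} proved this, building on a construction of Gichev. The analogous statement for $\Tan$ and $\Cusp$ is Conjecture~6.1 of \cite{KMP}, where it is noted to hold for binary forms and for quadrics. Problem~6.2 of \cite{KMP} asks for more, namely for a generic form $F$ such that all critical points of $\delta_F$ are real.

{\bf Contributions.}
Our main result proves the conjecture and solves the problem. Thus the formula of \cite{KMP} is also the exact maximum of the number of real critical points.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $d\ge3$, and endow $\Hd$ with the Bombieri--Weyl product. For all $F$ in a non-empty open set of real forms, the $\tau_n$ ED critical points on $\Tan$, the $\tau_n$ ED critical points on $\Cusp$ and the $m_n$ ED critical points on $\Disc$ are real. For these $F$, all
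\[
2(m_n+\tau_n)=\frac{d(2d-3)^n-4(d-1)^n-d+4}{(d-2)^2}
\]
critical points of $\delta_F$ on the complex sphere are real and nondegenerate, and the $2m_n$ eigenvectors among them are local minima.
\end{theorem}

Call a value \emph{typical} if it is taken on a non-empty open set of real forms. The next theorem gives the whole range of the real count.

\begin{theorem}\label{thm:range}
Let $n\ge3$, $d\ge3$, and endow $\Hd$ with the Bombieri--Weyl product. The typical numbers of antipodal pairs of real critical points of $\delta_F$ are exactly
\[
n,\ n+2,\ n+4,\ \dots,\ m_n+\tau_n .
\]
The typical numbers of real ED critical points on $\Cusp$ are exactly $0,2,\dots,\tau_n$ if $d$ is even, and they include $n-1,n+1,\dots,\tau_n$ if $d$ is odd.
\end{theorem}

We also remove the restriction to the Bombieri--Weyl product from the formula of \cite{KMP}. Every $O(n)$-invariant scalar product on real forms has a \emph{parameter} $\lambda>0$, recalled in Section~\ref{sub:products}. The Bombieri--Weyl product has $\lambda=d$.

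\begin{theorem}\label{thm:invariant}
For every $O(n)$-invariant scalar product, for instance the $L^2$ product on the sphere,
\[
\EDD(\Tan)=\EDD(\Cusp)=\tau_n .
\]
If $\lambda\le d$, or $d\le4$, or $n=2$, then all ED critical points on $\Cusp$ and on $\Disc$ are real for a non-empty open set of real forms.
\end{theorem}

The proofs do not use the formula of \cite{KMP}. For the upper bound we place the critical points on the curve along which the gradient of $F$ is an eigenvector of its Hessian. This curve is known as the gradient extremal \cite{HNR}, and D'Acunto and Kurdyka \cite{DK} used it to bound the lengths of gradient trajectories. For the lower bound we follow the scheme of \cite{Koz}: a form $P$ in $n-1$ variables is added to a zonal form. If the zonal form is kept fixed, as in \cite{Koz}, then the first-order change of $\delta_F$ on each parallel is a multiple of $P$, and this does not detect the critical points of $P$ of the second kind. We therefore compress the zeros of the zonal form towards the equator, at a rate matched to the size of $P$. After rescaling, $\delta_F$ tends to the sum of $\delta_P$ and a polynomial in one variable. The remaining critical points are found near the poles.

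Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:dist} relates ED critical points to a function on the sphere. Theorems~\ref{thm:main} and~\ref{thm:invariant} are proved in Section~\ref{sec:crit}, and Theorem~\ref{thm:range} in Section~\ref{sec:typical}. Section~\ref{sec:open} states what remains open and gives an asymptotic result for higher osculating varieties. The Appendix contains a degree bound for degeneracy loci.

\section{Preliminaries}\label{sec:prel}

All scalar products are extended bilinearly to complex vectors, and $\norm{\cdot}^2$ is the associated quadratic form. We identify $X\in\C^n$ with the linear form $x\mapsto X\cdot x$. We put $q(X)=X\cdot X$ and $\Sn=\Sn_n=\{X\in\C^n:q(X)=1\}$. A \emph{generic} form is a form outside a suitable proper algebraic subset of $\Hd$.

\subsection{Forms on the sphere}
By Euler's identity, the gradient and the Hessian operator of $F|_{\Sn}$ at $X\in\Sn$ are
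\begin{equation}\label{eq:gA}
\begin{aligned}
g_F&=\nabla F(X)-d\,F(X)X\in X^\perp,\\
A_FW&=\nabla^2F(X)W-(d-1)(\nabla F(X)\cdot W)X-d\,F(X)W,\qquad W\in X^\perp .
\end{aligned}
\end{equation}
A point $X\in\Sn$ is an \emph{eigenvector} of $F$ if $g_F=0$ at $X$. A generic form has $2m_n$ eigenvectors \cite{FS,CS}.

\subsection{Invariant scalar products}\label{sub:products}
The Bombieri--Weyl product is determined by the identity $\scp{F,X^d}_B=F(X)$. Any $O(n)$-invariant scalar product can be written as $\scp{F,G}=\scp{F,\Theta G}_B$, where $\Theta$ is real, self-adjoint, positive, and commutes with $O(n)$. The forms
\[
K_X=\Theta^{-1}(X^d),\qquad K_{X,W}=d\,\Theta^{-1}(X^{d-1}W)\qquad(X\in\Sn,\ W\in X^\perp)
\]
satisfy $\scp{F,K_X}=F(X)$ and $\scp{F,K_{X,W}}=g_F\cdot W$. The group $O(n)$ is transitive on real orthonormal pairs. Hence, after multiplying the scalar product by a constant,
\begin{equation}\label{eq:gram}
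\norm{K_X}^2=1,\qquad \scp{K_X,K_{X,W}}=0,\qquad \norm{K_{X,W}}^2=\lambda\norm W^2
\end{equation}
for some $\lambda>0$. These identities hold for real $X,W$, and so for complex ones. The number $\lambda$ is the \emph{parameter} of the product, introduced by Podkorytov \cite{Pod}. For $\Theta=\Id$ it equals $d$.

\begin{lemma}\label{lem:lambda}
We have $\lambda<d(d+n-2)/(n-1)\le d^2$.
\end{lemma}

\begin{proof}
The spaces of spherical harmonics of degrees $j=d,d-2,\dots$ are non-isomorphic irreducible representations of $O(n)$, so they are pairwise orthogonal. Choose a real orthonormal basis $(F_i)$ of $\Hd$ adapted to them. By \eqref{eq:gram}, $\sum F_i^2=1$ and $\sum\norm{g_{F_i}}^2=(n-1)\lambda$ on the sphere. Integration shows that $(n-1)\lambda$ is an average, with positive weights, of the Laplace eigenvalues $j(j+n-2)$. The degree $j=d-2$ occurs, so the inequality is strict.
\end{proof}

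\subsection{Projective duality}\label{sub:dual}
For the Bombieri--Weyl product, the dual of $\Disc$ is the Veronese variety $\mathcal V_d=\{X^d\}$, and the dual of $\Cusp$ is $\Tan$; see \cite[Sec.~2.4]{KMP}. For the product defined by $\Theta$, the duals are therefore $\Theta^{-1}\mathcal V_d$ and $\Theta^{-1}\Tan$.

Let $\mathcal X$ be an irreducible cone and let $F$ be generic. Then $\mathcal X$ has finitely many ED critical points, and by a dimension count they lie in any dense Zariski open subset of $\mathcal X$ fixed in advance. Moreover, $G\mapsto F-G$ is a bijection between the ED critical points on $\mathcal X$ and those on its dual \cite[Thm.~5.2]{DHOST}.

\section{Distance to the discriminant and to the caustic component}\label{sec:dist}

For a number $\lambda>0$ and $F\in\Hd$ we define on $\Sn$ the function
\begin{equation}\label{eq:delta}
\delta_F=F^2+\tfrac1\lambda\norm{g_F}^2 .
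\end{equation}
If $\lambda$ is the parameter of our scalar product and $F,X$ are real, then by \eqref{eq:gram} $\delta_F(X)$ is the squared distance from $F$ to the forms singular at $X$. The spherical gradient of $\delta_F$ is
\begin{equation}\label{eq:grad}
\tfrac2\lambda\,(A_F+\lambda F)\,g_F ,
\end{equation}
where $\lambda F$ stands for $\lambda F(X)\Id$; compare \cite[Lemma~3.1]{KMP} for $\lambda=d$. So every eigenvector is a critical point of $\delta_F$, and the Hessian of $\delta_F$ there is
\begin{equation}\label{eq:hess}
\tfrac2\lambda\,(A_F+\lambda F)\,A_F .
\end{equation}
We call the other critical points, those with $g_F\ne0$, \emph{cuspidal}. For the Bombieri--Weyl product the following correspondence is in \cite[Sec.~4]{KMP}.

\begin{proposition}\label{prop:corr}
Fix an invariant scalar product with parameter $\lambda$, and let $F$ be generic. The ED critical points on $\Disc$ are in bijection with the antipodal pairs of eigenvectors of $F$. The ED critical points on $\Cusp$, and those on $\Theta^{-1}\Tan$, are in bijection with the antipodal pairs of cuspidal points of $\delta_F$. If $F$ is real, then real points correspond to real points.
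\end{proposition}

\begin{proof}
Since $d\ge3$, the map $\PP^{n-1}\times\PP^{n-1}\to\PP\Hd$, $(X,Y)\mapsto X^{d-1}Y$, is injective. Off the diagonal it is an immersion, because the space $X^{d-1}\C^n+X^{d-2}Y\C^n$ has dimension $2n-1$. Consequently
\[
\psi(X,a,W)=aK_X+K_{X,W},\qquad X\in\Sn,\quad a\in\C,\quad W\in X^\perp\setminus\{0\},
\]
is an unramified double cover of a dense open subset of the smooth locus of $\Theta^{-1}\Tan$. The two points of a fibre have opposite $X$. By \eqref{eq:gram},
\[
\norm{F-\psi(X,a,W)}^2=\norm F^2-\delta_F(X)+(a-F(X))^2+\lambda\norm{W-g_F/\lambda}^2 .
\]
Thus $(X,a,W)$ is critical if and only if $a=F(X)$, $W=g_F/\lambda$, and $X$ is critical for $\delta_F$. The condition $W\ne0$ says that $X$ is cuspidal. If $F$ and $X$ are real, so is $\psi(X,a,W)$. Conversely, if $\psi(X,a,W)$ is real, then the line $\C X$ is real by injectivity, and $X$ is real because $q(X)=1$.

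The same argument applies to $\Theta^{-1}\mathcal V_d$, using $\norm{F-aK_X}^2=\norm F^2-2aF(X)+a^2$ with $a\neq0$. Here a generic $F$ is nonsingular, so it does not vanish at an eigenvector. The facts in Section~\ref{sub:dual} complete the proof.
\end{proof}

\section{Counting complex and real critical points}\label{sec:crit}

In this section $\lambda$ is a fixed number with $0<\lambda<d^2$.

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
For every $F\in\Hd$, the function $\delta_F$ has at most $2\tau_n$ isolated cuspidal points.
\end{proposition}

\begin{proof}
Let $\Gamma\subset\PP^{n-1}$ be the locus where the vectors $X$, $\nabla F$ and $\nabla^2F\,\nabla F$ are linearly dependent. Their entries have degrees $1$, $d-1$ and $2d-3$. By Lemma~\ref{lem:porteous}, all components of $\Gamma$ have positive dimension, and the degrees of the one-dimensional components add up to at most
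\[
\frac{(2d-3)^n-2(d-1)^n+1}{2(d-2)^2}=\frac{\tau_n}d .
\]
Consider the vector and the matrix
\[
G=q\,\nabla F-d\,F\,X,\qquad L=q\,\nabla^2F-(d-1)X(\nabla F)^{T}+(\lambda-d)F\,\Id .
\]
The entries of $L$ are forms of degree $d$. On $\Sn$ we have $G=g_F$ and $L|_{X^\perp}=A_F+\lambda F$, by \eqref{eq:gA}.

Let $U=\{q\ne0,\ G\ne0\}\subset\PP^{n-1}$. At a point $X\in\Sn$ over $U$, the vectors $X$ and $\nabla F$ span the plane $\scp{X,g_F}$. Since $\nabla^2F\,X=(d-1)\nabla F$, we have $\nabla^2F\,\nabla F\equiv A_Fg_F$ modulo this plane. Hence $\Gamma\cap U$ is the set where
\[
LG=\mu\,G
\]
for a scalar $\mu$. This scalar is a regular section of $\mathcal O(d)$ on $\Gamma\cap U$, equal to $(LG)_i/G_i$ where $G_i\ne0$. By \eqref{eq:grad}, its zeros are exactly the antipodal pairs of cuspidal points.

If $p$ is an isolated zero of $\mu$, then any component $C$ of $\Gamma$ through $p$ is a curve on which $\mu$ does not vanish identically. On the normalization of $C$, the section $\mu$ is a rational section of a line bundle of degree $d\deg C$. It is an eigenvalue of $L$, so it is locally bounded and has no poles. It therefore has at most $d\deg C$ zeros. Summing over the curves $C$ gives at most $\tau_n$ isolated zeros.
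\end{proof}

\subsection{Forms attaining the bound}

Call $F$ \emph{full} if the nondegenerate critical points of $\delta_F$ include $2m_n$ eigenvectors and $2\tau_n$ cuspidal points. Call it \emph{$\R$-full} if, in addition, $F$ and these points are real and these eigenvectors are local minima of $\delta_F$ on the real sphere.

Both conditions are open, among complex and real forms respectively. Indeed, nondegenerate critical points persist under small perturbations, and cuspidal ones stay cuspidal. At a nondegenerate eigenvector $A_F$ is invertible by \eqref{eq:hess}, so the zero of $g_F$ persists as well.

Fix a real polynomial
\[
T(t)=\sum_{j\ge0}c_jt^{d-2j}=t^d-\gamma t^{d-2}+\cdots
\]
with $d$ distinct real roots, for example the monic Chebyshev polynomial. Then $\gamma>0$, as $2\gamma$ is the sum of the squares of the roots. For a form $P$ of degree $d$ in $y=(x_1,\dots,x_{n-1})$ we put
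\begin{equation}\label{eq:F}
F_\eta=\sum_{j\ge0}c_j\,\eta^{2j}\,x_n^{d-2j}\,(y\cdot y)^j+\eta^{d-1}P(y).
\end{equation}

\begin{proposition}\label{prop:step}
Let $n\ge2$. If $P$ is full, then $F_\eta$ is full for all small $\eta>0$. If $P$ is $\R$-full and $\lambda\le d$, then $F_\eta$ is $\R$-full for all small $\eta>0$.
\end{proposition}

\begin{proof}
Write $s=\sin\varphi$ and $c=\cos\varphi$. Where $s\ne0$, we use the local coordinates $X=(s\,\omega,c)$ on $\Sn_n$, with $\varphi\in\C$ and $\omega\in\Sn_{n-1}$. In them $F_\eta$ and $\delta=\delta_{F_\eta}$ become
\begin{align}
f(\varphi,\omega)&=\sum_j c_j\,\eta^{2j}c^{d-2j}s^{2j}+\eta^{d-1}s^dP(\omega),\label{eq:f}\\
\lambda\delta&=\lambda f^2+f_\varphi^2+\eta^{2d-2}s^{2d-2}\norm{g_P}^2.\label{eq:deltaf}
\end{align}
Below, $O(\eta^k)$ denotes $\eta^k$ times a function that is holomorphic in $\eta$ and in the coordinates in use. So the implicit function theorem applies at $\eta=0$, and it continues real solutions to real solutions. We find three groups of critical points.

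\smallskip
\emph{1. Near the equator.}
Substitute $\varphi=\pi/2-\eta t$. Then
\[
f=\eta^{d-1}\big(P(\omega)+\eta T(t)+O(\eta^2)\big),\qquad f_\varphi=-\eta^{d-1}\big(T'(t)+O(\eta)\big),
\]
and \eqref{eq:deltaf} gives
\begin{equation}\label{eq:split}
\eta^{2-2d}\delta=\delta_P(\omega)+\tfrac1\lambda T'(t)^2+O(\eta).
\end{equation}
The polynomial $(T')^2$ has $2d-3$ real nondegenerate critical points. They are the $d-1$ roots of $T'$, which are minima, and the $d-2$ roots of $T''$. Let $t_0$ be one of them, and let $\omega_0$ be one of the $2m_{n-1}+2\tau_{n-1}$ given critical points of $\delta_P$. By \eqref{eq:split}, $\delta$ has a unique critical point near $(t_0,\omega_0)$, and it is nondegenerate.

In these coordinates the eigenvectors of $F_\eta$ are defined by $g_P(\omega)=0$ and $\eta^{1-d}f_\varphi=0$. Suppose that $g_P(\omega_0)=0$ and $T'(t_0)=0$. As $t_0$ is a simple root, these equations have a solution $(t,\omega_0)$ with $t$ near $t_0$. By uniqueness, our critical point is this eigenvector. By \eqref{eq:split} it is a local minimum if $\omega_0$ is one. In all other cases the equations have no solution nearby, and the point is cuspidal. We obtain
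\[
2(d-1)m_{n-1}\ \text{ eigenvectors and }\ 2(2d-3)\tau_{n-1}+2(d-2)m_{n-1}\ \text{ cuspidal points.}
\]

\emph{2. The poles.}
The points $\pm(0,\dots,0,1)$ are eigenvectors. Since $d\ge3$, at $(0,\dots,0,1)$ we have $F_\eta=1$ and $A_{F_\eta}=-(d+2\gamma\eta^2)\Id$. By \eqref{eq:hess}, the Hessian of $\delta$ there is
\[
\tfrac2\lambda\,(d+2\gamma\eta^2)(d-\lambda+2\gamma\eta^2)\,\Id .
\]
It is invertible for small $\eta>0$, and positive definite if $\lambda\le d$.

\smallskip
\emph{3. The remaining cuspidal points.}
Differentiate \eqref{eq:deltaf} in $\varphi$ and in $\omega$, and divide the second derivative by $\eta^{d-1}s^{d-1}$. For $\eta s\neq0$ the critical equations become
\begin{equation}\label{eq:system}
\begin{aligned}
f_\varphi\,(f_{\varphi\varphi}+\lambda f)+(d-1)\eta^{2d-2}s^{2d-3}c\,\norm{g_P}^2&=0,\\
(\lambda sf+d\,cf_\varphi)\,g_P+\eta^{d-1}s^{d-1}A_Pg_P&=0 .
\end{aligned}
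\end{equation}
Let $\omega_0$ be one of the $2m_{n-1}$ given eigenvectors of $P$. By \eqref{eq:hess} it is a nondegenerate zero of $g_P$.

Suppose first that $\lambda\ne d$. At $\eta=0$ we have $f=c^d$, and \eqref{eq:system} reads
\[
-d\,s\,c^{2d-3}\big((d^2-\lambda)s^2-(d-\lambda)\big)=0,\qquad(\lambda-d^2)\,s\,c^d\,g_P=0 .
\]
Choose $\varphi_0$ with $\sin^2\varphi_0=(d-\lambda)/(d^2-\lambda)$, and take it real if $\lambda<d$. Then $sc\ne0$ at $\varphi_0$, and $(\varphi_0,\omega_0)$ is a nondegenerate solution with $f_\varphi\ne0$. It continues to a nondegenerate cuspidal point of $\delta$.

Suppose now that $\lambda=d$, and substitute $\varphi=\eta\rho$. The term of \eqref{eq:f} containing $P$ contributes $O(\eta^{2d-3})$ to $f_{\varphi\varphi}$, and $2d-3\ge3$. Hence
\begin{gather*}
f=1+O(\eta^2),\qquad f_\varphi=-d\,\eta\rho+O(\eta^3),\\
f_{\varphi\varphi}+d\,f=\eta^2\big(d(d-1)\rho^2-2\gamma\big)+O(\eta^3).
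\end{gather*}
Divide the equations \eqref{eq:system} by $\eta^3$ and by $\eta$ respectively. At $\eta=0$ they read
\[
-d\,\rho\,\big(d(d-1)\rho^2-2\gamma\big)=0,\qquad(d-d^2)\,\rho\,g_P=0 .
\]
Since $\gamma>0$, the number $\rho_0=\sqrt{2\gamma/(d(d-1))}$ is real and non-zero, and $(\rho_0,\omega_0)$ is a nondegenerate solution. For small $\eta>0$ it continues to a nondegenerate critical point of $\delta$ with $s\ne0$ and $f_\varphi\ne0$. This point is cuspidal.

In both cases we get $2m_{n-1}$ distinct cuspidal points, which are real if $\lambda\le d$ and $P$ is $\R$-full. Their last coordinates tend to one and the same non-zero number as $\eta\to0$. So they are distinct from their antipodes and from the points of the first group. Together with the antipodes we have $4m_{n-1}$ cuspidal points.

\smallskip
In total we have found $2\big((d-1)m_{n-1}+1\big)$ eigenvectors and $2\big((2d-3)\tau_{n-1}+d\,m_{n-1}\big)$ cuspidal points. By \eqref{eq:numbers},
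\[
m_n=(d-1)m_{n-1}+1,\qquad\tau_n=(2d-3)\tau_{n-1}+d\,m_{n-1},
\]
and the proposition follows.
\end{proof}

\subsection{Cubics and quartics}
In degrees $3$ and $4$, reflection groups give examples for all invariant scalar products. The cubic below is the regular simplex tensor, whose eigenvectors are studied for instance in \cite{MRU}. Write $p_k=\sum_i x_i^k$.

\begin{proposition}\label{prop:small}
Let $d\in\{3,4\}$, $n\ge2$ and $0<\lambda<d(d+n-2)/(n-1)$. Then there is an $\R$-full form.
\end{proposition}

\begin{proof}
For $d=3$, identify $\R^n$ isometrically with $\{p_1=0\}\subset\R^{n+1}$ and take $F=p_3$. Its eigenvectors satisfy $x_i^2=F(X)x_i+\frac1{n+1}$. They are the $2m_n$ unit vectors whose coordinates take exactly two values $u>0>-v$. If $u$ occurs $j$ times, then $ju=(n+1-j)v$, so
\[
|F(X)|=|u-v|\le\tfrac{n-1}{n+1}(u+v).
\]
The eigenvalues of $A_F$ lie in $\{\pm3(u+v)\}$, and $\lambda|F(X)|<3(u+v)$. Hence \eqref{eq:hess} is positive definite.

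For $d=4$, the bound on $\lambda$ allows us to choose $\kappa$ with $\max(\lambda-4,0)<\lambda\kappa<(\lambda+8)/n$. Take $F=p_4-\kappa q^2$. Its $2m_n$ eigenvectors have $j\ge1$ coordinates equal to $\pm j^{-1/2}$ and the others equal to zero. The eigenvalues of $A_F$ lie in $\{8/j,-4/j\}$. The corresponding eigenvalues of $A_F+\lambda F$ are $(\lambda+8)/j-\lambda\kappa>0$ and $(\lambda-4)/j-\lambda\kappa<0$. Again \eqref{eq:hess} is positive definite.

We look for cuspidal points in the following planes $\Pi$. For $d=3$, partition the $n+1$ coordinates into three blocks and take the vectors that are constant on each block. For $d=4$, assign to each coordinate one of the symbols $0,\pm u,\pm v$, using both letters, and let $u,v$ vary. There are $(3^n-2^{n+1}+1)/2$ and $(5^n-2\cdot3^n+1)/8$ such planes respectively, that is, $\tau_n/d$ in both cases.

Each $\Pi$ is the fixed space of a group of symmetries of $F$. So the critical points of $\delta_F$ restricted to the real unit circle of $\Pi$ are critical points of $\delta_F$. This circle contains $2d$ eigenvectors. They are strict local minima, so each of the $2d$ open arcs between them contains a cuspidal point. On the circle, $\delta_F$ is a trigonometric polynomial of degree at most $2d$. Hence these $4d$ zeros of its derivative are simple. A point of an open arc determines $\Pi$, so we have $2\tau_n$ distinct real cuspidal points.

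It remains to check nondegeneracy in the directions normal to $\Pi$. On the sphere, $\delta_F$ is a linear combination of $1$, $p_d$, $p_d^2$ and $p_{2d-2}$, and the last coefficient is non-zero. At one of our cuspidal points, the Lagrange conditions therefore say that all coordinates $x_i$ are roots of one polynomial $R$ of degree $2d-3$, which is odd if $d=4$. The Hessian of $\delta_F$ is the restriction to the tangent space of
\[
\mathrm{diag}(R'(x_i))+\text{const}\cdot\nabla p_d\,(\nabla p_d)^T .
\]
The roots of $R$ are the three distinct block values if $d=3$, and the five distinct numbers $0,\pm u,\pm v$ if $d=4$. So they are simple, and the diagonal matrix is invertible. It preserves $\Pi^\perp$, and $\nabla p_d$ is orthogonal to $\Pi^\perp$. Thus the Hessian is block diagonal, and both blocks are invertible.
\end{proof}

\begin{example}
For $n=d=3$ the form above is $x_1x_2x_3$, up to a rotation and a scalar. For the Bombieri--Weyl product its $18$ cuspidal pairs are given by $[1:\pm1:0]$, $[\pm1:\pm1:2]$ and their permutations. Its $7$ pairs of eigenvectors are given by the coordinate points and by $[1:\pm1:\pm1]$.
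\end{example}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:invariant}}
Fix an invariant scalar product. By Lemma~\ref{lem:lambda} its parameter satisfies $0<\lambda<d^2$. For $n=1$ the sphere consists of two points, $m_1=1$ and $\tau_1=0$, so $x_1^d$ is $\R$-full. Keeping $\lambda$ fixed, we apply Proposition~\ref{prop:step} repeatedly and get a full form in $n$ variables.

Fullness is open, so there is a full form $F$ that is generic. By Proposition~\ref{prop:corr}, $\delta_F$ has exactly $2\,\EDD(\Cusp)$ cuspidal points. In particular they are isolated. Their number is at least $2\tau_n$ by fullness, and at most $2\tau_n$ by Proposition~\ref{prop:upper}. Hence
\[
\EDD(\Cusp)=\EDD(\Theta^{-1}\Tan)=\tau_n .
\]
Applied to the invariant product $\scp{\cdot,\Theta^{-1}\cdot}_B$, this says that $\Theta\Tan$ has ED degree $\tau_n$ for that product. The map $\Theta$ is an isometry from $\scp{\cdot,\Theta\,\cdot}_B$ to $\scp{\cdot,\Theta^{-1}\cdot}_B$. Therefore $\EDD(\Tan)=\tau_n$ for the original product.

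An $\R$-full form exists by Proposition~\ref{prop:step} if $\lambda\le d$, and by Lemma~\ref{lem:lambda} and Proposition~\ref{prop:small} if $d\le4$. If $n=2$, the form $\mathrm{Re}(x_1+ix_2)^d$ is $\R$-full, since on the circle $\delta_F=1+(d^2/\lambda-1)\sin^2(d\theta)$. In each case the generic $\R$-full forms make up a non-empty open set of real forms. Such a form has exactly $2m_n$ eigenvectors and $2\tau_n$ cuspidal points. So all of them are real and nondegenerate, and the eigenvectors are local minima. Proposition~\ref{prop:corr} now gives Theorem~\ref{thm:invariant}. The case $\Theta=\Id$, $\lambda=d$ gives Theorem~\ref{thm:main}. \qed

\section{On the typical numbers of real critical points}\label{sec:typical}

In this section all objects are real, $n\ge3$, and we use the Bombieri--Weyl product. Put $N=\dim\Hd$ and $H_F=A_F+d\,F(X)\Id$. We show that along a general segment of forms the number of real critical pairs never jumps by more than two. The first step is to write the critical equations so that they are linear in $F$.

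Let $M_0$ be the manifold of lines $[X]$ in $\R^n$, and $M_1$ the manifold of pairs $([X],[Y])$ of orthogonal lines. Lines are represented by unit vectors. For $p\in M_0$ and for $p\in M_1$ we put, respectively,
\[
E_p=X^{d-1}\cdot X^\perp,\qquad E_p=X^{d-1}\cdot\scp{X,Y}^\perp+X^{d-2}Y\cdot X^\perp .
\]
In both cases $\dim E_p=\dim M_i$. Hence $I_i=\{(F,p)\in\Hd\times M_i:F\perp E_p\}$ is a connected real algebraic manifold of dimension $N$. The projection $\pi:I_0\sqcup I_1\to\Hd$ is proper. Let $a(F)$ and $b(F)$ be the numbers of preimages of $F$ in $I_0$ and in $I_1$.

The condition defining $I_0$ is $g_F=0$. The conditions defining $I_1$ are $g_F\in\R Y$ and $H_FY=0$. For fixed $X$, the quantities $F(X)$, $g_F$ and $A_F$ can be prescribed independently. In particular the equation $\det H_F=0$ defines a subset of $I_0$ of dimension less than $N$. So for generic $F$ the operator $H_F$ is invertible at every real eigenvector, and by \eqref{eq:grad} $a(F)$ and $b(F)$ count the pairs of real eigenvectors and of real cuspidal points.

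The group $O(n)$ acts on $I_i$ and is transitive on $M_i$. Therefore the image of the differential of $\pi$ at $(F,p)$ is $E_p^\perp+\so F$. We call a non-zero form $\xi$ orthogonal to this image a \emph{normal} at $(F,p)$. Equivalently,
\begin{equation}\label{eq:normal}
\xi\in E_p\quad\text{and}\quad F\perp\so\,\xi .
\end{equation}

\begin{lemma}\label{lem:normal}
The forms $F$ that have two distinct preimages $(F,p)$, $(F,p')$ with a common normal lie in a semialgebraic set of dimension at most $N-2$.
\end{lemma}

\begin{proof}
Let $\xi$ be the common normal, and let $[X]$, $[X']$ be the first lines of $p$, $p'$.

Suppose that $[X]=[X']$. Then $g_F=0$ at $X$, since otherwise $p=p'=([X],[g_F])$. If $p,p'\in M_1$, then $\dim\ker H_F\ge2$. If $p\in M_0$ and $p'\in M_1$, then $\det H_F=0$, and also $\det A_F=0$ because $(F,p)$ is a critical point of $\pi$. Each of these two cases defines a subset of $I_0$ of codimension at least two.

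Suppose that $[X]\ne[X']$. Then $(XX')^{d-2}$ divides $\xi$, so $d\le4$. As $(XX')^{d-1}$ cannot divide $\xi$, we may assume that $p=([X],[Y])\in M_1$. For fixed $p$ we sort the possible $[\xi]$ into finitely many families. We claim that, for $[\xi]$ in a family of dimension $r$, the image of $\so\xi$ in $\Hd/E_p$ has dimension at least $r+2$. Given this, \eqref{eq:normal} shows that the forms $F$ in question lie in a set of dimension at most
\[
\dim M_1+r+\big(N-\dim E_p-(r+2)\big)=N-2 .
\]
To prove the claim, write $D_{UV}=V\partial_U-U\partial_V\in\so$.

Let $d=4$, so that $\xi$ is a multiple of $X^2X'^2$. Elements of $E_p$ have no term $X^4$, so $X'\perp X$, and then $[X']=[Y]$. Thus $r=0$. The forms $D_{XY}(X^2Y^2)=2XY^3-2X^3Y$ and $D_{XZ}(X^2Y^2)=2XY^2Z$, for a unit vector $Z\perp X,Y$, are independent modulo $E_p$.

Let $d=3$. Then $\xi$ is a product of three linear forms and has no term $X^3$. So $\xi=XU(\sigma X+V)$ with $U,V\perp X$ and $\sigma\in\R$. The condition $\xi\in E_p$ says that $\sigma U\perp Y$ and that $Y$ divides $UV$. Hence there is a unit vector $Z\perp X,Y$ such that $\xi$ is one of the two forms in the following table, whose entries are reduced modulo $E_p$:
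\[
\begin{array}{c|c|c}
\xi& XY(\alpha Y+\beta Z)& XZ(\alpha X+\beta Y)\\ \hline
D_{XY}\xi&\alpha(Y^3-2X^2Y)+\beta Y^2Z&\beta Y^2Z\\
D_{XZ}\xi&\alpha Y^2Z+\beta Y(Z^2-X^2)&\alpha(2XZ^2-X^3)+\beta Y(Z^2-X^2)\\
D_{YZ}\xi&\beta XZ^2&\beta XZ^2-\alpha X^2Y
\end{array}
\]
In each column the three derivatives span, modulo $E_p$, a space of dimension $3$ if $\beta\ne0$ and of dimension $2$ if $\beta=0$. Complete $X,Y,Z$ to an orthonormal basis by $Z_1,\dots,Z_{n-3}$. The forms $D_{XZ_j}\xi=Z_j\,\partial_X\xi$ add $n-3$ dimensions, because $\partial_X\xi$ is non-zero and contains neither $X^2$ nor $XY$. So the image has dimension at least $n$ if $\beta\ne0$, and at least $n-1$ if $\beta=0$. The corresponding families have dimensions at most $n-2$ and $n-3$. This proves the claim.
\end{proof}

Let $\Sigma$ be the set of critical values of $\pi$. It is closed, semialgebraic and of dimension less than $N$. The functions $a$ and $b$ are locally constant off $\Sigma$. So the typical values of $(a,b)$ are precisely its values off $\Sigma$.

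\begin{proposition}\label{prop:walls}
Any two typical values of $(a,b)$ are joined by a chain of typical values in which consecutive terms differ by $(\pm2,0)$ or by $(0,\pm2)$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main} each $\pi(I_i)$ has interior points. By Sard's theorem, $\pi$ then has regular points on each $I_i$. As $I_i$ is connected, the critical set $R$ of $\pi$ has dimension at most $N-1$. Stratify $R$ into smooth semialgebraic pieces. The points where the restriction of $\pi$ to the stratum has rank at most $N-2$ have an image of dimension at most $N-2$.

Let $B$ be a closed semialgebraic set of dimension at most $N-2$ that contains this image, the set of Lemma~\ref{lem:normal}, and all points of $\Sigma$ at which $\Sigma$ is not a smooth hypersurface. Let $F\in\Sigma\setminus B$. At every critical point over $F$, the image of the differential of $\pi$ contains $T_F\Sigma$ and hence equals it. By Lemma~\ref{lem:normal} there is only one such critical point.

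Take two forms outside $\Sigma$. After moving them slightly, the segment joining them avoids $B$ and is transverse to $\Sigma$. It is then transverse to $\pi$, so its preimage is a compact smooth curve with boundary. The map from this curve to the segment has finitely many critical points, and their critical values are distinct. A function of one variable is strictly monotone on each side of an isolated critical point. So, when the segment crosses $\Sigma$, the number of preimages near the critical point changes by $0$ or $\pm2$, and all other preimages persist.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
By Theorem~\ref{thm:main} the value $(m_n,\tau_n)$ is typical, and typically $a\le m_n$ and $b\le\tau_n$. A smooth function on $\R\PP^{n-1}$ has at least $n$ critical points by the Lusternik--Schnirelmann theorem, so $a+b\ge n$ for typical values. By Proposition~\ref{prop:walls} it suffices to show that $(n,0)$ is typical for even $d$ and that $(1,n-1)$ is typical for odd $d$. We describe the forms by their restrictions to the sphere; they are made homogeneous with powers of $q$. Let $\varepsilon>0$ be small.

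For even $d$ take $F=1+\varepsilon\sum_{i\le n}i\,x_i^2$. It is a Morse function with $n$ pairs of critical points, and $H_F$ is positive definite on the whole sphere. So $(a,b)=(n,0)$ near $F$.

For odd $d$ take $F=x_n\big(1+\varepsilon\sum_{i<n}i\,x_i^2\big)$. For $\varepsilon=0$ we have $\delta_F=\big(1+(d-1)x_n^2\big)/d$. Its critical set consists of the poles, which are nondegenerate, and of the equator, which is nondegenerate in the normal direction. For every $\varepsilon$ the poles are eigenvectors and $\delta_F$ is even in $x_n$. So for small $\varepsilon$ the critical points are the poles and the critical points of the restriction of $\delta_F$ to the equator. This restriction is $\big(1+\varepsilon\sum_{i<n}i\,x_i^2\big)^2/d$. It has $n-1$ nondegenerate critical pairs, and they are cuspidal. So $(a,b)=(1,n-1)$ for generic forms near $F$.
\end{proof}

\begin{remark}
The hypothesis $n\ge3$ cannot be dropped. The restriction $f(\theta)$ of a binary cubic to the circle satisfies $f''(\theta)+3f(\theta)=-2f'(\theta+\pi/2)$. Hence $a=b$, and $a+b=4$ is not typical.
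\end{remark}

\section{Further directions and open questions}\label{sec:open}

The reality statement of Theorem~\ref{thm:invariant} does not cover all invariant products. For $\lambda>d$, the third group of points in Proposition~\ref{prop:step} is not real.

\begin{problem}
Let $n\ge3$ and $d\ge5$. Can all ED critical points on $\Cusp$ be real for every invariant scalar product, in particular for the $L^2$ product?
\end{problem}

Theorem~\ref{thm:range} is complete for the total count. For $\Cusp$ alone it leaves one question.

\begin{problem}
For odd $d$, is there a typical number of real Bombieri--Weyl ED critical points on $\Cusp$ that is smaller than $n-1$?
\end{problem}

The Bombieri--Weyl distances to the $k$-th osculating variety and to the $k$-th discriminant are governed by the function
\[
\delta^k_F(X)=\sum_{i=0}^k\binom di^{-1}(i!)^{-2}\,\big\Vert\nabla^iF(X)|_{X^\perp}\big\Vert^2,\qquad X\in\Sn,
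\]
see \cite[Sec.~3]{KMP}. Here $\delta^1_F$ is the function \eqref{eq:deltaBW}. For general $k\ge2$ we do not know whether all critical points can be real. The two bounds in the next statement are asymptotically equal when $n$ is fixed, $d\to\infty$ and $k=o(d)$.

\begin{proposition}
Let $1\le k<d$. For every $F$, the function $\delta_F^k$ has at most $\frac{(2d-1)^n-1}{2d-2}$ pairs of nondegenerate complex critical points. For some real $F$ it has at least $(2d-2k-1)^{n-1}$ pairs of nondegenerate real critical points.
\end{proposition}

\begin{proof}
Expand the projection $\Id-XX^T$ onto $X^\perp$ and use Euler's identity. This shows that $\delta^k_F$ is a linear combination of the functions $\norm{\nabla^iF}^2$ with $i\le k$. So it is the restriction to $\Sn$ of a form of degree $2d$. Its nondegenerate critical points persist when this form is made generic, and the upper bound follows from the count of eigenvectors in degree $2d$.

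For the lower bound take $T$ as in \eqref{eq:F} and put $F=\eta^kx_n^d\sum_{i<n}T\big(x_i/(\eta x_n)\big)$. Use the coordinates $t_i=x_i/(\eta x_n)$ on the sphere near $(0,\dots,0,1)$. Then $\partial_i^kF=T^{(k)}(t_i)+O(\eta)$ for $i<n$, and all other partial derivatives of order at most $k$ are $O(\eta)$. Hence
\[
\delta_F^k=\binom dk^{-1}(k!)^{-2}\sum_{i<n}T^{(k)}(t_i)^2+O(\eta).
\]
Each summand has $2(d-k)-1$ nondegenerate real critical points. The resulting critical points of the sum persist for small $\eta>0$.
\end{proof}

\appendix
\section{Degrees of degeneracy curves}

The following consequence of the Thom--Porteous formula needs no assumption on the dimension of the degeneracy locus.

\begin{lemma}\label{lem:porteous}
Let $M$ be an $n\times3$ matrix whose columns consist of forms on $\PP^{n-1}$ of distinct positive degrees $e_1,e_2,e_3$. Let $\Gamma$ be the locus where $M$ has rank at most $2$. Then every component of $\Gamma$ has positive dimension, and the degrees of the one-dimensional components add up to at most
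\[
h=\sum_{i+j+l=n-2}e_1^ie_2^je_3^l=\sum_{i=1}^3\frac{e_i^{\,n}}{\prod_{j\ne i}(e_i-e_j)} .
\]
\end{lemma}

\begin{proof}
The case $n=2$ is trivial, so let $n\ge3$. On a smooth variety, every component of the locus where an $n\times3$ matrix drops rank has codimension at most $n-2$. This gives the first claim.

Let $\Lambda\simeq\PP^{n-2}$ be a general hyperplane. It meets each one-dimensional component $C$ in $\deg C$ points that lie on no other component. These points are isolated in $\Gamma\cap\Lambda$, so it suffices to bound the number of isolated points of $\Gamma\cap\Lambda$.

Let $V$ be the vector space of all $n\times 3$ matrices of forms on $\Lambda$ with the given column degrees, and let
\[
J=\{(M',x)\in V\times\Lambda:\operatorname{rank}M'(x)\le2\}.
\]
Every component of $J$ has dimension at least $\dim V$. So the projection $J\to V$ is finite and open near every isolated point of a fibre. Hence the number of isolated points of any fibre is at most the number of points of a generic fibre. A generic map $\bigoplus\mathcal O(-e_i)\to\mathcal O^n$ on $\Lambda$ drops rank at finitely many reduced points. By the Thom--Porteous formula \cite[Thm.~14.4]{Ful}, their number is the coefficient of $z^{n-2}$ in $\prod_i(1-e_iz)^{-1}$, which is $h$.
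\end{proof}

\end{document}
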